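\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\f}{\infty}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}

\title{Periodic unique codings and interior points of fat Sierpinski simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta>1$ and integers $d,M\ge1$ let $S_\beta\subset\R^d$ be the attractor of the maps $x\mapsto(x+a)/\beta$, where $a$ runs over the vectors of non-negative integers with sum at most $M$. For all $d$, $M$ and $k$ we find the base $\beta_k$ above which the univoque set of $S_\beta$ contains a sequence of smallest period $k$. This was known for $d=1$ and for $(d,M)=(2,1)$. The expansion of $1$ in base $\beta_k$ is a Christoffel sequence or is obtained by renormalization, and the periods are ordered first by rotation numbers and then by the Sharkovskii ordering.

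We also give a condition for $S_\beta$ to have interior points which admits no exceptional bases. It suffices that the similarity dimension be at least $Cd$ for an absolute constant $C$, and $2+o(1)$ can replace $C$ when $M/d\to0$. In particular, for $M=1$ the bases with empty interior begin at $1+\Theta(\log d/d)$, whereas holes begin at $1+1/d$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Fix $d,M\in\N$, and let
\[
\Omega:=\{a=(a^1,\ldots,a^d)\in\N_0^d:\ a^1+\cdots+a^d\le M\}.
\]
For $\beta>1$ the maps $f_a(x)=(x+a)/\beta$, $a\in\Omega$, generate the \emph{fat Sierpinski simplex}
\[
S_\beta=\Big\{\sum_{t=1}^\f\frac{a_t}{\beta^t}:\ a_t\in\Omega\textrm{ for all }t\ge1\Big\}.
\]
Its convex hull $\Delta_\beta$ is a simplex, and its similarity dimension is $s(\beta)=\log\#\Omega/\log\beta$. The case $d=1$ is the theory of expansions in non-integer bases, and $(d,M)=(2,1)$ gives the fat Sierpinski gasket. Two questions have guided the study of these sets: when does $S_\beta$ have interior points, and which points have only one coding $(a_t)$?

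The first question goes back to Broomhead, Montaldi and Sidorov \cite{BMS}. The set $S_\beta$ is Lebesgue null if $s(\beta)<d$, and it equals $\Delta_\beta$ if $\beta\le1+M/d$ (see \cite{BMS,Si} for $M=1$). For the planar gasket they found interior points for $\beta\le1.5436\ldots$, and conjectured that these persist up to the golden ratio. Jordan and Pollicott \cite{JP} and Hochman \cite{Ho} obtained results on measure and dimension for typical bases. For typical translation vectors, Feng and Feng \cite{FF} proved that homothetic systems with ratios below $1/2$ have interior points once the similarity dimension exceeds $2d$. For $M=1$ and large $d$ we know of no earlier result covering all bases much beyond $1+1/d$, and there the similarity dimension is about $d\log d$.

For the second question we follow Kong and Li \cite{KL}. Let $O_\beta:=\bigcup_{a\ne b}f_a(\Delta_\beta)\cap f_b(\Delta_\beta)$, and define the \emph{univoque set}
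\[
\U_\beta:=\Big\{(a_t)\in\Omega^\N:\ \sum_{s=1}^\f a_{t+s}\beta^{-s}\notin O_\beta\textrm{ for all }t\ge0\Big\}.
\]
Every sequence in $\U_\beta$ is the only coding of the point it represents. For $k\in\N$ let
\[
\beta_k:=\inf\{\beta>1:\ \U_\beta\textrm{ contains a sequence of smallest period }k\}.
\]
Then $\beta_1=1$, since $0^\f\in\U_\beta$. Recall the \emph{Sharkovskii ordering} \cite{Sh}:
\[
3\rhd5\rhd7\rhd\cdots\rhd2\cdot3\rhd2\cdot5\rhd\cdots\rhd2^2\cdot3\rhd2^2\cdot5\rhd\cdots\rhd8\rhd4\rhd2\rhd1.
\]
Allouche, Clarke and Sidorov \cite{ACS} showed that this is the order of the bases $\beta_k$ when $d=M=1$, and Ge and Tan \cite{GT} treated $d=1$ with larger alphabets. Kong and Zhang \cite{KZ} computed $\beta_k$ for the planar gasket by an analysis of admissible blocks. There the Sharkovskii ordering governs only the multiples of $3$. The other periods follow a different rule, with coincidences such as $\beta_{6m+4}=\beta_{3m+2}$.

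To state the general answer we set
\begin{equation}\label{eq:par}
n:=d+1,\qquad \rho:=\frac Mn,\qquad g:=\gcd(n,M),\qquad q:=\frac ng,\qquad
r:=\begin{cases}g+1&\textrm{if }q\ge2,\\ n&\textrm{if }q=1.\end{cases}
\end{equation}
Thus $q$ is the denominator of $\rho$. We describe sequences $u_1u_2\ldots$ by their partial sums $u_1+\cdots+u_t$. For $\al>0$, the \emph{Christoffel sequence} $\bc(\al)$ has partial sums $\lceil\al t\rceil$. For a rational $\al>0$ with denominator $b$, and for $\be=(e_j)\in\{0,1\}^\N$, let $\Phi_\al(\be)$ be the sequence with partial sums
\[
\lceil\al t\rceil\quad\textrm{if }b\nmid t,\qquad\qquad \al t+e_{t/b}\quad\textrm{if }b\mid t.
\]
For example, with $\bar e=1-e$,
\[
\Phi_{1/2}(\be)=1e_1\,\bar e_1e_2\,\bar e_2e_3\ldots,\qquad
\Phi_{1/3}(\be)=10e_1\,\bar e_10e_2\,\bar e_20e_3\ldots.
\]
Finally, $\de(\beta)$ denotes the quasi-greedy $\beta$-expansion of $1$. It determines $\beta$ through the equation $\sum_t\de_t(\beta)\beta^{-t}=1$.

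\begin{theorem}\label{th:main}
Let $d,M\in\N$ and $k\ge2$. Then $\U_\beta$ contains a sequence of smallest period $k$ if and only if $\beta>\beta_k$, and $\beta_k$ is given as follows.
\begin{enumerate}[{\rm(i)}]
\item If $q\nmid k$ or $k=q$, then
\[
\de(\beta_k)=\bc\Big(\frac{\lceil\rho k\rceil}{k}\Big).
\]
\item If $k=q\ell$ with $\ell\ge2$ and $r\nmid\ell$, then
\[
\de(\beta_k)=\Phi_\rho\Big(\bc\Big(\frac{\lceil\ell/r\rceil}{\ell}\Big)\Big).
\]
\item If $k=qr(2m+1)2^j$ with $m,j\in\N_0$, then
\[
\de(\beta_k)=\Phi_\rho\circ\Phi_{1/r}\circ\Phi_{1/2}^{\,j}(\bw_m),
\]
where $\bw_0=0^\f$ and $\bw_m=\bc\big(\frac{m+1}{2m+1}\big)$ for $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:1}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The theorem contains the determinations of $\beta_k$ in \cite{ACS,GT,KZ}, and its proof does not use them. For the planar gasket we have $q=3$ and $r=2$. The coincidence $\beta_{6m+4}=\beta_{3m+2}$ becomes the identity $\frac{2m+2}{6m+4}=\frac{m+1}{3m+2}$.
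\item Each $\de(\beta_k)$ is periodic, so $\beta_k$ is a Perron number for $k\ge2$ (see \cite{Bl}).
\item Suppose $M\ge d(d+1)$. Then $\beta_k\le\lfloor\rho\rfloor+2\le1+M/d$, so $S_\beta=\Delta_\beta$ for all $\beta\le\beta_k$. In this case Theorem \ref{th:main} also holds with $\U_\beta$ replaced by the set of all unique codings.
\end{enumerate}
\end{remark}

The order of the periods can be read off from Theorem \ref{th:main}. Let $(\tau_t)_{t\ge1}=11010011\ldots$ be the shifted Thue--Morse sequence.

\begin{proposition}\label{prop:order}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The bases $\beta_k$ with $q\nmid k$ are ordered as the fractions $\lceil\rho k\rceil/k$, and they exceed every $\beta_{q\ell}$. As $k\to\f$ they tend to the base $\beta_a$ with $\de(\beta_a)=\Phi_\rho(1^\f)$.
\item The bases $\beta_{q\ell}$ with $\ell\ge2$ and $r\nmid\ell$ are ordered as the fractions $\lceil\ell/r\rceil/\ell$, and they exceed every $\beta_{qrm}$.
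\item We have $\beta_{qrm}>\beta_{qrm'}$ if and only if $m\rhd m'$, and $\beta_{qr}>\beta_q$. As $j\to\f$, the bases $\beta_{qr2^j}$ increase to the base $\beta_c$ with $\de(\beta_c)=\Phi_\rho\circ\Phi_{1/r}(\tau_1\tau_2\ldots)$.
\end{enumerate}
\end{proposition}

For example, the fat tetrahedron $(d,M)=(3,1)$ has
\begin{align*}
\beta_2>\beta_5>\beta_3=\beta_6=\beta_9>\beta_{13}>\beta_{10}>\beta_{17}>\beta_7=\beta_{14}=\beta_{21}&>\cdots\\
\cdots>\beta_{4\cdot3}>\beta_{4\cdot5}>\cdots>\beta_{16}>\beta_8&>\beta_4.
\end{align*}
Orderings of a similar shape govern the periods of continuous maps of star-shaped trees; see Alsed\`a, Llibre and Misiurewicz \cite{ALM} and Baldwin \cite{Ba}.

The proof of Theorem \ref{th:main} treats the $d+1$ barycentric coordinates as competing for a fixed supply of digits. If $q\nmid k$, one coordinate must receive more than its share, and this alone determines $\beta_k$. If $q\mid k$, we show that near the threshold the coordinates fall into groups, each carrying a copy of the same problem with $M=1$. Two ingredients are known: the extremal property of Christoffel sequences (see \cite{BS}), and the maps $\Phi_\al$, which are a form of the substitutions attached to Farey words by Allaart and Kong \cite{AK}.

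The same competition for digits underlies our result on interior points.

\begin{theorem}\label{th:interior}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Let $M=1$ and let $d$ be sufficiently large. Then $S_\beta$ has nonempty interior for every $\beta>1$ with
\[
\beta^{2d}\le\frac{d}{3(\log d)^3}.
\]
The same holds with $\Omega$ replaced by any finite subset of $\R^d$ not contained in a hyperplane.
\item For every $\varepsilon>0$ there is $\eta>0$ such that $S_\beta$ has nonempty interior whenever $M\le\eta d$ and $s(\beta)\ge(2+\varepsilon)d$.
\item There is an absolute constant $C$ such that, for all $d$, $M$ and $\beta$, the set $S_\beta$ has nonempty interior whenever $s(\beta)\ge Cd$. No constant $C<2$ has this property.
\end{enumerate}
\end{theorem}

No arithmetic or separation condition is imposed on $\beta$, and exact overlaps are allowed. For $M=1$ let $\beta^*(d)$ be the infimum of the bases for which $S_\beta$ has empty interior. Since $S_\beta$ is null for $\beta^d>d+1$, part (i) gives
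\begin{equation}\label{eq:order}
\Big(\frac12-o(1)\Big)\frac{\log d}{d}\le\beta^*(d)-1\le(1+o(1))\frac{\log d}{d}.
\end{equation}
So interior points persist far beyond the first holes. They last up to the same order of magnitude as the first non-constant periodic sequence in $\U_\beta$, which appears at the root $\beta_{d+1}$ of $x^d(x-1)=1$. We have not closed the factor $2$ in \eqref{eq:order}. Theorem \ref{th:interior} says nothing new for $d=2$, and it does not settle the conjecture of \cite{BMS}.

Section \ref{s2} reduces Theorem \ref{th:main} to a lexicographic minimum. Section \ref{s3} finds this minimum when $q\nmid k$ or $k=q$. Section \ref{s4} treats the other multiples of $q$, and completes the proofs of Theorem \ref{th:main} and Proposition \ref{prop:order}. Section \ref{s5}, which is independent of the preceding ones, proves Theorem \ref{th:interior}.

\section{Periodic sequences in $\U_\beta$}\label{s2}

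In Sections \ref{s2}--\ref{s4} we use barycentric coordinates. Appending the entry $a^n=M-a^1-\cdots-a^d$ to each digit identifies $\Omega$ and $\Delta_\beta$ with
\[
\Omega_{n,M}:=\Big\{a\in\N_0^n:\ \sum_{i=1}^na^i=M\Big\}\qquad\textrm{and}\qquad
\Big\{x\in[0,\f)^n:\ \sum_{i=1}^nx^i=\frac{M}{\beta-1}\Big\}.
\]
We write $\prec$ for the lexicographic order and $\sigma$ for the left shift. Two sequences compare in the same way as their sequences of partial sums. The following facts are due to Parry \cite{Pa}.

\begin{lemma}\label{lem:parry}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The map $\beta\mapsto\de(\beta)$ is a strictly increasing bijection from $(1,\f)$ onto the set of $\bu\in\N_0^\N$ which do not end in $0^\f$ and satisfy $\sigma^t\bu\lle\bu$ for all $t\ge0$.
\item A bounded sequence $\bu\in\N_0^\N$ satisfies $\sum_{s\ge1}u_{t+s}\beta^{-s}<1$ for all $t\ge0$ if and only if $\sigma^t\bu\prec\de(\beta)$ for all $t\ge0$.
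\end{enumerate}
\end{lemma}

Periodic sequences are extended to all $t\in\Z$ when convenient. For a periodic $\bu\in\N_0^\N$ let $\hat\bu$ be its largest shift. For a periodic sequence $\ba=(a_t)$ over $\Omega_{n,M}$, with coordinates $\ba^i=(a_t^i)$, let $\hat\ba$ be the largest of $\hat\ba^1,\ldots,\hat\ba^n$.

\begin{lemma}\label{lem:lex}
A non-constant periodic sequence $\ba$ belongs to $\U_\beta$ if and only if $\hat\ba\prec\de(\beta)$. Consequently, for $k\ge2$ the set $\U_\beta$ contains a sequence of smallest period $k$ exactly when $\beta>\beta_k$, and
\begin{equation}\label{eq:min}
\de(\beta_k)=\min\{\hat\ba:\ \ba\in\Omega_{n,M}^\N\textrm{ has smallest period }k\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y_t=\sum_{s\ge1}a_{t+s}\beta^{-s}$, so that $y_{t-1}=f_{a_t}(y_t)$. Then $y_{t-1}\in O_\beta$ if and only if $y_t+a_t-b$ has non-negative entries for some digit $b\ne a_t$. If such a $b$ exists, then $b^i>a_t^i$ for some $i$, whence $a_t^i<M$ and $y_t^i\ge1$. Conversely, if $a_t^i<M$ and $y_t^i\ge1$, we obtain such a $b$ by moving one unit of $a_t$ from another coordinate to the $i$th. Therefore $\ba\in\U_\beta$ if and only if
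\begin{equation}\label{eq:tail}
y_t^i<1\quad\textrm{whenever}\quad a_t^i<M.
\end{equation}

We claim that \eqref{eq:tail} implies $y_t^i<1$ for all $i$ and $t$. This is automatic if $\beta>M+1$. Let $\beta\le M+1$, and suppose $y_t^i\ge1$. Then $a_t^i=M$ by \eqref{eq:tail}, and hence $y_{t-1}^i\ge(M+1)/\beta\ge1$. Repeating this through a full period gives $\ba^i=M^\f$, so $\ba$ is constant, a contradiction.

The first assertion now follows from Lemma \ref{lem:parry} (ii). There are finitely many sequences of smallest period $k$, and each $\hat\ba$ is of the form $\de(\beta')$ by Lemma \ref{lem:parry} (i). This gives the second assertion.
\end{proof}

Let $\bu\in\N_0^\N$ be periodic with mean $\mu$. Its \emph{discrepancy} is the function $E:\Z\to[0,\f)$ determined by
\[
E(t)-E(t-1)=u_t-\mu,\qquad\min E=0.
\]
It has the same periods as $\bu$, and
\begin{equation}\label{eq:disc}
u_{t+1}+\cdots+u_{t+s}=\mu s+E(t+s)-E(t).
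\end{equation}

\begin{lemma}\label{lem:compare}
Let $\al>0$ be rational, and let $\bu\in\N_0^\N$ be periodic with mean $\mu$ and discrepancy $E$.
\begin{enumerate}[{\rm(i)}]
\item The maps $\bc$ and $\Phi_\al$ are strictly increasing, and
\[
\bc(\al)=\Phi_\al(0^\f)\prec\Phi_\al(1^\f)\prec\bc(\al')\qquad\textrm{for all }\al'>\al.
\]
\item If $\mu\ge\al$, then $\hat\bu\lge\bc(\al)$.
\item If $\hat\bu\prec\Phi_\al(1^\f)$, then $\mu\le\al$. If moreover $\mu=\al$, then $E\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial sums of $\Phi_\al(1^\f)$ are $\lfloor\al s\rfloor+1$. For $\al'>\al$ these are at most $\lceil\al's\rceil$, and strictly smaller for large $s$. The rest of (i) is immediate from the definitions.

For (ii), choose $t\ge0$ with $E(t)=0$. By \eqref{eq:disc} the partial sums of $\sigma^t\bu$ are integers not smaller than $\al s$. Hence $\sigma^t\bu\lge\bc(\al)$.

For (iii) we show by induction on $s\ge0$ that any $s$ consecutive terms of $\bu$ have sum at most $\al s+1$. Let $j$ be the first place where $\sigma^t\bu$ differs from $\Phi_\al(1^\f)$, and let $s\ge1$. If $j>s$, then the first $s$ terms of $\sigma^t\bu$ have sum $\lfloor\al s\rfloor+1$. If $j\le s$, then the first $j$ terms have sum at most $\lfloor\al j\rfloor$, and the next $s-j$ terms have sum at most $\al(s-j)+1$ by induction. This proves the bound, and so $\mu\le\al$. If $\mu=\al$, then \eqref{eq:disc} gives $E(t+s)\le E(t)+1$ for all $t$ and all $s\ge0$. Taking for $t$ a zero of the periodic function $E$, we get $E\le1$.
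\end{proof}

\section{Minimal base for periods not divisible by $q$}\label{s3}

In this section we prove Theorem \ref{th:main} (i).

\begin{proposition}\label{prop:rotation}
Let $k\ge2$ and $\al=\lceil\rho k\rceil/k$.
\begin{enumerate}[{\rm(i)}]
\item Every sequence $\ba$ over $\Omega_{n,M}$ with period $k$, smallest or not, satisfies $\hat\ba\lge\bc(\al)$.
\item If $q\nmid k$ or $k=q$, then some sequence $\ba$ of smallest period $k$ satisfies $\hat\ba=\bc(\al)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over one period the entries of $\ba$ add up to $Mk$. So some coordinate has sum at least $\lceil Mk/n\rceil=\al k$, and (i) follows from Lemma \ref{lem:compare} (ii).

For (ii) we give each coordinate its own shift of $\bc(\al)$ and then discard the excess. Let
\[
b_t^i:=\lceil\al(t+i)\rceil-\lceil\al(t+i-1)\rceil,\qquad 1\le i\le n.
\]
The sequence of vectors $b_t=(b_t^1,\ldots,b_t^n)$ has period $k'$, the denominator of $\al$, and $k'\mid k$. By telescoping,
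\[
\sum_{i=1}^nb_t^i\ge\lfloor n\al\rfloor\ge M\qquad\textrm{and}\qquad b_{t+1}^i+\cdots+b_{t+s}^i\le\lceil\al s\rceil.
\]
By the first inequality we can choose digits $a_t\in\Omega_{n,M}$ with $a_t\le b_t$ in every coordinate and $a_{t+k}=a_t$. By the second inequality and (i), every such choice satisfies $\hat\ba=\bc(\al)$. Moreover, some coordinate of $\ba$ has sum at least $\al k$ over $k$ consecutive places, and so it agrees with the corresponding coordinate of $(b_t)$. That coordinate has mean $\al$. Hence every period of $\ba$ is a multiple of $k'$.

If $k'=k$ we are done; this includes the case $k=q$. Otherwise $q\nmid k$, so $n\al>M$, and there is $t_0$ with $\sum_ib_{t_0}^i>M$. Take a digit $a'\le b_{t_0}$, and an index $i$ with $a'^{\,i}<b_{t_0}^i$. Since $b_{t_0}^i\le\lceil\al\rceil\le M$, another coordinate of $a'$ is positive. Moving one unit from it to the $i$th coordinate gives a second digit $a''\le b_{t_0}$. Now choose
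\[
a_t=a'\quad\textrm{if }t\equiv t_0\pmod k,\qquad a_t=a''\quad\textrm{for all other }t\equiv t_0\pmod{k'}.
\]
If $h$ is a period of $\ba$, then $k'\mid h$ and $a_{t_0+h}=a'$, which forces $k\mid h$. So $\ba$ has smallest period $k$.
\end{proof}

\section{Minimal base for periods divisible by $q$}\label{s4}

In this section we reduce the problem for $\Omega_{n,M}$ and period $q\ell$ to the problem for $\Omega_{r,1}$ and period $\ell$. We write $\{x\}$ for the fractional part of $x$, and begin with a single coordinate.

\begin{lemma}\label{lem:one}
Let $\bu\in\N_0^\N$ be periodic with mean $\rho$ and discrepancy $E\le1$. Then there are a unique $\phi\in\{0,\ldots,q-1\}$ and a periodic binary sequence $\be\ne1^\f$ such that
\[
E(\phi+qj)=e_j\quad\textrm{for all }j,\qquad E(t)=\{\rho(\phi-t)\}\quad\textrm{for }t\not\equiv\phi\pmod q.
\]
Furthermore, $\hat\bu=\Phi_\rho(\hat\be)$, and the smallest period of $\bu$ is $q$ times that of $\be$.
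\end{lemma}

We call $\phi$ the \emph{phase} of $\bu$, and $\be$ its \emph{renormalization}.

\begin{proof}
Let $\phi$ be congruent modulo $q$ to a zero of $E$. By \eqref{eq:disc} we have $E(t)\equiv\rho(\phi-t)\pmod1$. So $E(t)$ is an integer precisely when $t\equiv\phi\pmod q$. As $0\le E\le1$, this gives the formula for $E$ and the statement about periods.

The partial sums of $\sigma^t\bu$ are $\rho s+E(t+s)-E(t)$. If $E(t)>0$, they are integers smaller than $\rho s+1$, and so $\sigma^t\bu\lle\bc(\rho)=\Phi_\rho(0^\f)$. If $E(t)=0$, then $t=\phi+qj$ with $e_j=0$, and $\sigma^t\bu=\Phi_\rho(e_{j+1}e_{j+2}\ldots)$. Finally, $\hat\be$ is preceded in $\be$ by the digit $0$, because $1\hat\be\lle\hat\be$ would force $\be=1^\f$. Hence $\hat\bu=\Phi_\rho(\hat\be)$.
\end{proof}

The next lemma describes how the coordinates interact. It is the source of the number $r$ in \eqref{eq:par}.

\begin{lemma}\label{lem:classes}
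Let $\ba$ be a periodic sequence over $\Omega_{n,M}$ with $\hat\ba\prec\Phi_\rho(1^\f)$. Then Lemma \ref{lem:one} applies to every coordinate $\ba^i$. Let $\be^i$ be its renormalization, and let $I$ be the set of coordinates with a given phase $\phi$. Then
\[
T:=\sum_{i\in I}e_j^i
\]
does not depend on $j$, and one of the following holds:
\[
{\rm(a)}\ \ T=0;\qquad {\rm(b)}\ \ T=1\textrm{ and }\#I=r;\qquad {\rm(c)}\ \ \#I<rT.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compare} (iii) every coordinate has mean at most $\rho$. The means add up to $M=n\rho$, so all of them equal $\rho$, and all the discrepancies $E^i$ are at most $1$. Also $\sum_iE^i(t)$ is constant in $t$, because $\sum_ia_t^i=n\rho$. At $t=\phi+qj$ the terms with $i\notin I$ do not depend on $j$. Hence neither does $T$.

If $q=1$, then $\#I=n=r$, and the alternatives correspond to $T=0$, $T=1$ and $T\ge2$.

Let $q\ge2$, and choose $t$ with $\rho(t-\phi)\equiv1/q\pmod1$. For each $i$ the number
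\[
z_i:=E^i(t)-E^i(\phi)+\frac1q
\]
is an integer by \eqref{eq:disc}. It exceeds $-1$, so $z_i\ge0$. If $E^i(\phi)=0$, then $z_i>0$, so $z_i\ge1$. Exactly $\#I-T$ indices satisfy $E^i(\phi)=0$, and therefore
\[
\#I-T\le\sum_{i=1}^nz_i=\frac nq=g.
\]
For $T=1$ this gives $\#I\le r$. For $T\ge2$ it gives $\#I\le g+T<(g+1)T=rT$.
\end{proof}

For $k\ge2$ define recursively
\begin{equation}\label{eq:xi}
\xi_{n,M}(k):=\begin{cases}
\bc(\lceil\rho k\rceil/k)&\textrm{if }q\nmid k\textrm{ or }k=q,\\[2pt]
\Phi_\rho(\xi_{r,1}(\ell))&\textrm{if }k=q\ell\textrm{ with }\ell\ge2.
\end{cases}
\end{equation}
When $M=1$ we have $q=n\ge2$ and $r=2$, so the recursion terminates. In that case the sequences $\xi_{n,1}(k)$ are binary, so \eqref{eq:xi} makes sense.

One sequence over $\Omega_{n,M}$ may renormalize to several sequences over $\Omega_{r,1}$, one for each phase. For this reason we prove the lower bound for families. The \emph{period of a finite family} of periodic sequences is the least common multiple of their smallest periods.

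\begin{proposition}\label{prop:key}
Let $n\ge2$, $M\ge1$ and $k\ge2$.
\begin{enumerate}[{\rm(i)}]
\item Every finite family of periodic sequences over $\Omega_{n,M}$ with period $k$ has a member $\ba$ with $\hat\ba\lge\xi_{n,M}(k)$.
\item Some sequence $\ba$ over $\Omega_{n,M}$ of smallest period $k$ satisfies $\hat\ba=\xi_{n,M}(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $q\nmid k$ or $k=q$, both parts follow from Proposition \ref{prop:rotation}. So let $k=q\ell$ with $\ell\ge2$. We deduce the statement for $(n,M,k)$ from that for $(r,1,\ell)$. This proves the case $M=1$ by induction on $k$, since then $\ell<k$, and the general case follows.

First we prove (i). As $\xi_{n,M}(k)\lle\Phi_\rho(1^\f)$, we may assume that every member satisfies $\hat\ba\prec\Phi_\rho(1^\f)$. Then Lemma \ref{lem:classes} applies to every member. By Lemma \ref{lem:one}, the renormalizations of all coordinates of all members form a family of period $\ell$. By the same lemma it is enough to find a renormalization $\be$ with
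\begin{equation}\label{eq:goal}
\hat\be\lge\xi_{r,1}(\ell).
\end{equation}
There are two cases.

Case I. Alternative (c) of Lemma \ref{lem:classes} holds for some member and some phase. Then one of the corresponding renormalizations $\be$ has mean $\mu\ge T/\#I>1/r$. Since $\ell\mu$ is an integer, also $\mu\ge\lceil\ell/r\rceil/\ell$. By Lemma \ref{lem:compare},
\[
\hat\be\lge\bc(\mu)\lge\bc\Big(\frac{\lceil\ell/r\rceil}{\ell}\Big)\qquad\textrm{and}\qquad\hat\be\lge\bc(\mu)\succ\Phi_{1/r}(1^\f).
\]
The first bound gives \eqref{eq:goal} if $r\nmid\ell$ or $\ell=r$. The second gives it in the remaining cases.

Case II. Only alternatives (a) and (b) occur. Under (a) the renormalizations are all $0^\f$. Under (b) they are the $r$ coordinates of a periodic sequence over $\Omega_{r,1}$. These sequences over $\Omega_{r,1}$ form a family of period $\ell$, which is nonempty because $\ell\ge2$. So \eqref{eq:goal} follows from part (i) for $(r,1,\ell)$.

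Next we prove (ii). By part (ii) for $(r,1,\ell)$ there is a sequence over $\Omega_{r,1}$ of smallest period $\ell$ whose coordinates $\be^1,\ldots,\be^r$ satisfy $\max_h\hat\be^h=\xi_{r,1}(\ell)$. No $\be^h$ equals $1^\f$, as $\ell\ge2$. Consider the $n$ functions
\[
F_i(t):=\{-\rho t-i/q\},\qquad 0\le i<n.
\]
For each $t$ they take each of the values $0,\frac1q,\ldots,\frac{q-1}q$ exactly $g$ times, so their sum is constant. We select $r$ of them.
\begin{itemize}
\item If $q=1$, select all $n$ functions. They vanish identically.
\item If $q\ge2$, select the $g$ functions with $q\mid i$, which equal $\{-\rho t\}$, together with
\[
F_1(t)=\{-\rho t\}+\mathbf 1_{q\mid t}-\frac1q.
\]
\end{itemize}
Replace the selected functions by
\[
G_h(t):=\begin{cases}e^h_{t/q}&\textrm{if }q\mid t,\\ \{-\rho t\}&\textrm{if }q\nmid t,\end{cases}\qquad 1\le h\le r.
\]
Since $\sum_hG_h(t)=r\{-\rho t\}+\mathbf 1_{q\mid t}$, the resulting $n$ functions $E^1,\ldots,E^n$ still have constant sum. Each is periodic, takes values in $[0,1]$ and has minimum $0$. Define
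\[
a_t^i:=\rho+E^i(t)-E^i(t-1).
\]
This is an integer larger than $-1$, and $\sum_ia_t^i=n\rho=M$. So $\ba$ is a periodic sequence over $\Omega_{n,M}$, and $E^i$ is the discrepancy of $\ba^i$. The renormalizations of its coordinates are $\be^1,\ldots,\be^r$ and $n-r$ copies of $0^\f$. By Lemma \ref{lem:one}, $\ba$ has smallest period $q\ell$ and $\hat\ba=\Phi_\rho(\xi_{r,1}(\ell))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:lex} and Proposition \ref{prop:key} we have $\de(\beta_k)=\xi_{n,M}(k)$. Parts (i) and (ii) follow directly from \eqref{eq:xi}. For (iii), put $\xi_{2,1}(1):=0^\f$. Since $\bc(1/r)=\Phi_{1/r}(0^\f)$, the recursion gives
\[
\xi_{r,1}(r\ell)=\Phi_{1/r}(\xi_{2,1}(\ell))\qquad\textrm{for all }r\ge2,\ \ell\ge1.
\]
Applying this $j$ times with $r=2$ yields
\[
\xi_{2,1}((2m+1)2^j)=\Phi_{1/2}^{\,j}(\xi_{2,1}(2m+1))=\Phi_{1/2}^{\,j}(\bw_m).
\]
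Together with \eqref{eq:xi}, these two formulas prove (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
If $q\nmid k$, then $\lceil\rho k\rceil/k>\rho$. If $r\nmid\ell$, then $\lceil\ell/r\rceil/\ell>1/r$. So the order statements in (i) and (ii) follow from Theorem \ref{th:main} and Lemma \ref{lem:compare} (i). So does $\beta_{qr}>\beta_q$.

For the Sharkovskii ordering write $\Phi=\Phi_{1/2}$. By Lemma \ref{lem:compare} (i),
\[
\bw_1\succ\bw_2\succ\cdots\succ\Phi(1^\f)\lge\Phi(\be)\succ0^\f\qquad\textrm{for every }\be\in\{0,1\}^\N.
\]
Apply the increasing map $\Phi^j$. For $m\ge1$ we find that $\Phi^j(\bw_m)$ exceeds $\Phi^j(\bw_{m'})$ for $m'>m$, and exceeds $\Phi^{j'}(\bw_{m'})$ for $j'>j$ and all $m'\ge0$. We also find that $\Phi^j(0^\f)$ is strictly increasing in $j$. Hence $\Phi^j(\bw_m)\succ\Phi^{j'}(0^\f)$ for all $m\ge1$ and all $j,j'$. These relations are exactly the Sharkovskii ordering.

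It remains to identify the limits. As $\al\searrow\rho$, the sequence $\bc(\al)$ tends coordinatewise to $\Phi_\rho(1^\f)$. The Thue--Morse sequence $(\tau_t)$ is fixed by $\Phi$, and the first $2^j-1$ terms of $\Phi^j(\be)$ do not depend on $\be$. So $\Phi^j(0^\f)\to(\tau_t)$. Thus in both (i) and (iii) the sequences $\de(\beta_k)$ converge to the stated limit. This limit does not end in $0^\f$ and dominates its shifts, so it is a quasi-greedy expansion of $1$. The bases converge as well, since the root of $\sum_tu_t\beta^{-t}=1$ depends continuously on a uniformly bounded sequence $\bu\ne0^\f$.
\end{proof}

\section{Bases for which $S_\beta$ has nonempty interior}\label{s5}

In this section we prove Theorem \ref{th:interior}. We return to the coordinates of $\R^d$ and put $\la=1/\beta$. For $M=1$, a point $x$ lies in $S_\beta$ if and only if there are pairwise disjoint sets $A_1,\ldots,A_d\subset\N$ with $x^i=\sum_{t\in A_i}\la^t$.

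The greedy choice of the sets $A_i$ fails because many coordinates may ask for the same exponent. We avoid this by giving each coordinate two exponents at a time. The first is assigned by rank and spreads the remainders apart. The second can then be chosen greedily without collisions. This use of two choices is reminiscent of M.~Hall's theorem on differences of two permutations \cite{Ha}.

\begin{lemma}\label{lem:sort}
Let $\la\in(0,1)$ and $w,v\in\N$. Let $x_1,\ldots,x_m$, with $m\le w$, be points of the interval
\[
J:=[1+\la^{2w+v},\ 2\la^w].
\]
Then there are $2m$ distinct integers $s_1,\ldots,s_m,t_1,\ldots,t_m\in\{0,\ldots,2w+v\}$ such that
\[
0\le x_i-\la^{s_i}-\la^{t_i}<1-\la\qquad\textrm{for all }i.
\]
\end{lemma}

\begin{proof}
We may assume $x_1\le\cdots\le x_m$. Put $s_i=i-1$ and $y_i=x_i-\la^{i-1}$. Since $\la^w<\la^{i-1}\le1$, we have $\la^{2w+v}\le y_i<\la^w$. So there is $t_i\in\{w+1,\ldots,2w+v\}$ with $y_i\in[\la^{t_i},\la^{t_i-1})$. These intervals have length at most $\la^w(1-\la)$, whereas
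\[
y_{i+1}-y_i\ge\la^{i-1}-\la^i>\la^w(1-\la).
\]
Hence the $t_i$ are distinct. They differ from the $s_i$, which are smaller than $w$.
\end{proof}

\begin{proposition}\label{prop:box}
Let $M=1$ and $w,v\in\N$. Put $L=2w+v+1$ and $P=\lceil d/w\rceil L$. If
\begin{equation}\label{eq:cond}
\beta^P\le v\beta^{-L}-w^2\log\beta,
\end{equation}
then $S_\beta$ has nonempty interior.
\end{proposition}

\begin{proof}
Write $J=[c,c+\theta]$ for the interval in Lemma \ref{lem:sort}. Then
\[
\theta=2\la^w-1-\la^{2w+v}=\la^{2w}(1-\la^v)-(1-\la^w)^2.
\]
We have $1-\la^v\ge v\la^v(1-\la)$ and $(1-\la^w)^2\le w^2(1-\la)^2\le w^2(1-\la)\log\beta$. So \eqref{eq:cond} gives
\begin{equation}\label{eq:theta}
\theta\ge(1-\la)\beta^P>0.
\end{equation}

Put $c^*=c/(1-\la^P)$ and $J^*=[c^*,c^*+\theta]$. Let $x_1,\ldots,x_m\in J^*$ with $m\le w$. The points $x_i-\la^Pc^*$ lie in $J$. By Lemma \ref{lem:sort} and \eqref{eq:theta} we can write
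\[
x_i=\la^{s_i}+\la^{t_i}+\la^Px_i'\qquad\textrm{with }x_i'\in J^*,
\]
where the $2m$ exponents are distinct elements of $\{0,\ldots,L-1\}$. Iterating, we obtain $x_i=\sum_{t\in B_i}\la^t$ with pairwise disjoint sets $B_i\subset\{0,\ldots,L-1\}+P\N_0$.

Now split the $d$ coordinates into $\lceil d/w\rceil$ groups of size at most $w$, and let $\gamma(i)\in\{0,\ldots,\lceil d/w\rceil-1\}$ be the group of the $i$th coordinate. Apply the construction in each group, and set $A_i=1+\gamma(i)L+B_i$. Different groups use different residues modulo $P$, so the sets $A_i$ are pairwise disjoint. Therefore $S_\beta$ contains the box $\prod_{i=1}^d\la^{1+\gamma(i)L}J^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interior}]
First we prove (i). Write $\ell=\log d$, and take
\[
w=\lfloor d/\ell^2\rfloor,\qquad v=\lceil2d/\ell^3\rceil.
\]
For large $d$ the hypothesis gives $\log\beta\le\ell/(2d)$. Hence $L\log\beta=O(1/\ell)$, and, uniformly in $\beta$,
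\[
v\beta^{-L}-w^2\log\beta\ge(2-o(1))\frac d{\ell^3}-\frac{d}{2\ell^3}\ge\frac d{\ell^3}.
\]
On the other hand,
\[
P\le2d+\frac{d(v+1)}w+L=2d+(2+o(1))\frac d\ell.
\]
So $\beta^P\le e^{1+o(1)}\beta^{2d}\le d/\ell^3$. Thus \eqref{eq:cond} holds for large $d$, and Proposition \ref{prop:box} applies. A finite set not contained in a hyperplane contains $d+1$ affinely independent points. Its attractor therefore contains the image of $S_\beta$ under an invertible affine map.

Next we prove (ii). Let $m=\lceil d/M\rceil$, so that $m\ge1/\eta$. Split the $d$ coordinates into at most $M$ groups of size at most $m$. Every vector with at most one unit in each group belongs to $\Omega$. So $S_\beta$ contains a product of simplices with $M=1$ and dimension at most $m$. Each factor is a coordinate projection of the one of dimension $m$. By (i) it therefore suffices to check that $\beta^{2m}\le m/(3(\log m)^3)$. We have
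\[
\log\#\Omega=\log\binom{M+d}M\le M\log(e(m+1))\qquad\textrm{and}\qquad\frac{mM}{d}\le\frac m{m-1}.
\]
Hence $s(\beta)\ge(2+\varepsilon)d$ implies
\[
2m\log\beta\le\frac2{2+\varepsilon}\cdot\frac m{m-1}\log(e(m+1)).
\]
The right side is below $\log m-3\log\log m-\log3$ once $\eta$ is small enough.

Finally we prove (iii). Let $\eta$ be given by (ii) for $\varepsilon=1$, and let
\[
C=\max\Big\{3,\ 1+\frac1{\log(1+\eta)}\Big\}.
\]
Suppose $s(\beta)\ge Cd$. If $M\le\eta d$, then (ii) applies. Otherwise $\#\Omega=\binom{M+d}d\le(e(1+M/d))^d$ gives
\[
\log\beta\le\frac{1+\log(1+M/d)}C\le\log(1+M/d).
\]
In this range $S_\beta=\Delta_\beta$. Indeed, for $x\in\Delta_\beta$ the $d+1$ barycentric coordinates of $\beta x$ have sum $M+M/(\beta-1)\ge M+d$. So their integer parts have sum at least $M$, and $x\in f_a(\Delta_\beta)$ for some digit $a$.

To see that no $C<2$ works, take $\beta=2$ and $M=d-1$, with $d\ge2$. Then $\#\Omega=\binom{2d-1}d$, so $s(2)/d\to2$ as $d\to\f$. The image of $S_2$ in $\R^d/\Z^d$ is closed and is mapped into itself by the doubling map. Each $x\in S_2$ satisfies $\sum_i\{x^i\}\le\sum_ix^i\le d-1$, so this image is not the whole torus. By ergodicity of the doubling map it is a null set. Hence $S_2$ has empty interior.
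\end{proof}

\end{document}
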